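\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\La}{\Lambda}
\newcommand{\BC}{\mathrm{Big}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\inner}[2]{\langle#1,#2\rangle}

\begin{document}

\title{Big vector bundles and moment polytopes\\ for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we determine all the implications between the bigness
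of vector bundles associated to one principal bundle. For
representations $V$ and $W$ of a connected reductive group, bigness
of the bundle associated to $V$ forces bigness of the bundle
associated to $W$ if and only if the moment cone of $V$ lies in that
of $W$. There is a similar criterion for pseudoeffectivity, and an
implication which fails does so on every smooth projective surface.
We deduce this from an explicit construction, uniform in the group,
of principal bundles on the plane whose pseudoeffective threshold is
any prescribed integral linear function of the highest weight. A
second construction realizes every open rational polyhedral cone not
containing the origin as a cone of big weights. In particular we find
the exact range of validity of the bigness equivalence conjecture of
Laytimi and Nagaraj: it holds for a Schur functor precisely when that
functor is, up to a power of the determinant, trivial, the identity,
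or the dual.
\end{abstract}

\section{Introduction}

A vector bundle $E$ on a projective variety is called ample, nef,
big, or pseudoeffective when the tautological line bundle on $\PP(E)$
has that property. One of the first questions about such a notion,
going back to Hartshorne \cite{Ha}, is how it behaves under the Schur
functors $E\mapsto S_aE$, or more generally when one representation
of the structure group is replaced by another.

For ampleness the behavior is governed by the dominance order on
partitions \cite{LN1}. The same is true for nef, semiample and
$k$-ample bundles \cite{LN2}. As is pointed out in \cite{LN2}, the
method does not apply to bigness, which is not inherited by direct
summands. The bundle $S_aE$ is the direct image of a relatively ample
line bundle $Q^a$ on a flag bundle of $E$, and Laytimi and Nagaraj
\cite{LNg} conjectured that
\begin{equation} \label{E:conj}
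 \text{$S_aE$ is big}\qquad\text{if and only if}\qquad
 \text{$Q^a$ is big.}
\end{equation}
They proved that the right side implies the left, and that the right
side holds when $S_aE$ is big in the stronger sense of Viehweg.

Some examples show that the situation is more delicate. Fulger and
Ray \cite[\S3]{FR} give a bundle of rank two which is not
pseudoeffective although $S^2S^{2m}E$ is big; compare
\cite[Proposition II.H.8]{GG}. The inclusion
$(\det E)^{2m}\subset S^2S^{2m}E$ which they use is already enough to
contradict \eqref{E:conj} for particular partitions (see Example
\ref{X:tangent}). Langer \cite[Proposition 11.5]{La} gives a bundle
of rank six on a surface which is not pseudoeffective although its
third exterior power is. To our knowledge no general rule was known.

We give the rule, for every connected reductive group and every pair
of representations. It is expressed by the moment polytope
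$\Delta(V)$, which records the highest weights occurring in the
symmetric powers of $V$. That an inclusion of moment cones yields an
implication is elementary. The main point is that there are no other
implications, and this requires a supply of principal bundles for
which one knows, for all irreducible representations simultaneously,
which twists of the associated bundle have sections. Split bundles
and bundles on curves are of no use here, because for them positivity
increases with the highest weight in the dominance order.

We construct such bundles on $\PP^2$ from a single transition
function, and on blowups of $\PP^d$ by modifying the trivial bundle
along disjoint divisors. In both cases an unwanted section would
produce a polynomial on a maximal unipotent subgroup whose
multiplicities along a finite grid are too large for its degree. It
follows that convexity is the only constraint on the bigness of
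finitely many associated bundles. For $GL_n$ we obtain the list of
all partitions for which \eqref{E:conj} holds, and a corrected
statement for the others.

\subsection{Reductive groups and moment polytopes}
We work over $\C$. Let $G\supset B\supset T$ be a connected reductive
group, a Borel subgroup and a maximal torus, $U$ the unipotent
radical of $B$, $R^+$ the set of roots of $U$, $r=|R^+|$, $\La$ the
weight lattice of $T$, $\La^+$ the set of dominant weights,
$\La^\vee$ the lattice of cocharacters, and $\inner{\cdot}{\cdot}$
the pairing of $\La$ with $\La^\vee$. Write $\La^+_\Q$ for the cone
of rational dominant weights and $V(\mu)$ for the irreducible module
with highest weight $\mu$ and highest weight vector $v_\mu$. The
\emph{weights of a vector} are the weights of its nonzero components.
The value of $\eta\in\La^\vee$ at $y$ is written $y^\eta$; it acts on
the weight space $\chi$ by $y^{\inner{\chi}{\eta}}$. All modules are
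nonzero and finite-dimensional.

The \emph{moment polytope} and the \emph{moment cone} of a $G$-module
$V$ are
\begin{equation} \label{E:moment}
\Delta(V)=\{\nu/m\mid m\ge1,\ V(\nu)\subset S^mV\},\qquad
M(V)=\Q_{\ge0}\,\Delta(V).
\end{equation}
The algebra $S(V)^U$ is a finitely generated domain \cite{Gr}. Hence
$\Delta(V)$ is the convex hull in $\La^+_\Q$ of finitely many points,
namely the weights of homogeneous generators divided by their degrees
\cite{Mu} \cite{Br}. Convex hulls and cones are always taken over
$\Q$.

\subsection{Big bundles and thresholds}
A variety is smooth, connected, projective and of positive dimension.
A polarized variety $(X,A)$ is a variety with an ample line bundle.
We refer to \cite{Laz} for the basic properties of big and
pseudoeffective classes. Let $\pi:Y\to X$ be a surjective morphism of
varieties and $L$ a $\pi$-ample line bundle. Define the
\emph{threshold}
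\begin{equation} \label{E:tauL}
\tau(L)=\sup\{k/m\mid m\ge1,\ k\in\Z,\
H^0(Y,L^m\otimes\pi^*A^{-k})\ne0\}.
\end{equation}
The following lemma is standard.

\begin{lemma} \label{L:threshold}
The number $\tau(L)$ is finite. For $t\in\Q$ the class $L-t\pi^*A$ is
big if and only if $t<\tau(L)$, and pseudoeffective if and only if
$t\le\tau(L)$.
\end{lemma}
\begin{proof}
The class is ample for $t\ll0$. It is not pseudoeffective for
$t\gg0$, since $-\pi^*A$ is not. The sum of an ample and a
pseudoeffective class is big, so pseudoeffectivity at $t$ implies
bigness at every $t'<t$. The lemma follows because the big cone is
open, its rational points are $\Q$-effective, and its closure is the
pseudoeffective cone.
\end{proof}

For a vector bundle $F$ on $X$ let $\PP(F)$ be the bundle of
one-dimensional quotients and put $\tau(F)=\tau(\OO_{\PP(F)}(1))$.
The spaces in \eqref{E:tauL} are then $H^0(X,S^mF\otimes A^{-k})$.
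Thus $F$ is big if and only if $\tau(F)>0$, and pseudoeffective if
and only if $\tau(F)\ge0$.

\subsection{Principal bundles, flag bundles, and big cones}
Let $P$ be a principal $G$-bundle on $(X,A)$ and $V_P$ the vector
bundle associated to a module $V$. For $\mu\in\La^+$ let
$Y_\mu\subset\PP(V(\mu)_P)$ be the flag bundle whose fiber is the
closed orbit, and let $\LL_\mu$ be the restriction of $\OO(1)$ to
$Y_\mu$. By the Borel--Weil theorem the direct image of $\LL_\mu^m$
is $V(m\mu)_P$. Put
\[
\Gamma(P)=\{(\nu,k)\in\La^+\times\Z\mid
H^0(X,V(\nu)_P\otimes A^{-k})\ne0\}.
\]
The Cartan product of two nonzero vectors is nonzero, so $\Gamma(P)$
is closed under addition. For $\mu\in\La^+_\Q$ define
\begin{equation} \label{E:tauP}
\tau_P(\mu)=\sup\{t\in\Q\mid (m\mu,mt)\in\Gamma(P)
\text{ for some $m\ge1$}\}.
\end{equation}
Then $\tau_P$ is homogeneous and concave, $\tau_P(0)=0$, and
$\tau_P(\mu)=\tau(\LL_\mu)$ for $\mu\in\La^+$. The \emph{big cone}
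\[
\BC(P)=\{\mu\in\La^+_\Q\mid\tau_P(\mu)>0\}
\]
is convex and does not contain $0$. Its integral points are the $\mu$
for which $\LL_\mu$ is big, so it does not depend on $A$.

\begin{proposition} \label{P:sup}
For every module $V$ we have
\begin{equation} \label{E:sup}
\tau(V_P)=\sup_{\mu\in\Delta(V)}\tau_P(\mu).
\end{equation}
In particular $V_P$ is big if and only if $M(V)$ meets $\BC(P)$.
\end{proposition}
\begin{proof}
A nonzero section of $S^mV_P\otimes A^{-k}$ has a nonzero component
in $V(\nu)_P\otimes A^{-k}$ for some $V(\nu)\subset S^mV$, and then
$k/m\le\tau_P(\nu/m)$. Conversely let $V(m\mu)\subset S^mV$ and
$(m'\mu,m't)\in\Gamma(P)$. Then $(mm'\mu,mm't)\in\Gamma(P)$, and
$V(mm'\mu)\subset S^{mm'}V$ because a power of a highest weight
vector of $S(V)$ is a highest weight vector. Hence $t\le\tau(V_P)$.
\end{proof}

\begin{lemma} \label{L:pullback}
Let $f:X'\to X$ be a surjective generically finite morphism of
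varieties. Then $\BC(f^*P)=\BC(P)$. If $f^*A=(A')^N$ for the
polarization $A'$ of $X'$, then $\tau_{f^*P}=N\tau_P$.
\end{lemma}
\begin{proof}
Each flag bundle of $f^*P$ is generically finite over the
corresponding flag bundle of $P$. A class is big if and only if its
pullback by a surjective generically finite morphism is big. Now
apply Lemma \ref{L:threshold}.
\end{proof}

\subsection{$\tau=\ell$}
We now state the first of two realization theorems.

\begin{theorem} \label{T:plane} ($\tau=\ell$)
For every $\ell\in\La^\vee$ there is a $G$-bundle $P_\ell$ on $\PP^2$
such that for all $\mu\in\La^+$ and $k\in\Z$,
\begin{equation} \label{E:plane}
H^0(\PP^2,V(\mu)_{P_\ell}(-k))\ne0\qquad\text{if and only if}\qquad
k\le\inner{\mu}{\ell}.
\end{equation}
\end{theorem}

When $\ell$ is dominant one may take the split bundle induced from
$\OO(1)$ by $\ell$. For $G=GL_2$ and $\ell=(0,1)$ one may take the
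twisted tangent bundle $T_{\PP^2}(-1)$. On $\PP^1$, where all bundles
split, \eqref{E:plane} can only hold for dominant $\ell$. Theorem
\ref{T:plane} is proved in section \ref{S:plane}.

\begin{corollary} \label{C:surface}
Let $(X,A)$ be a polarized surface and let $A^N$ be very ample. For
every $\ell\in\La^\vee$ there is a $G$-bundle $P$ on $X$ such that
\begin{equation} \label{E:support}
\tau_P(\mu)=N\inner{\mu}{\ell}\qquad\text{and}\qquad
\tau(V_P)=N\max_{\nu\in\Delta(V)}\inner{\nu}{\ell}
\end{equation}
for all $\mu\in\La^+_\Q$ and all modules $V$.
\end{corollary}
\begin{proof}
A general projection is a finite morphism $f:X\to\PP^2$ with
$f^*\OO(1)=A^N$. Take $P=f^*P_\ell$ and use Lemma \ref{L:pullback}
and Proposition \ref{P:sup}.
\end{proof}

\subsection{$\tau=\min\ell_i$}
If the base may be blown up, we can prescribe a concave piecewise
linear function, in any dimension greater than one.

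\begin{theorem} \label{T:blowup} ($\tau=\min\ell_i$)
Let $d\ge2$, $q\ge1$ and $\ell_1,\dotsc,\ell_q\in\La^\vee$. There are
a blowup $X$ of $\PP^d$ at finitely many points of a hyperplane and a
$G$-bundle $P$ on $X$ such that for all $\mu\in\La^+$ and $k\in\Z$,
\begin{equation} \label{E:blowup}
H^0(X,V(\mu)_P(-kH))\ne0\qquad\text{if and only if}\qquad
k\le\min_i\inner{\mu}{\ell_i}.
\end{equation}
Here $H$ is the pullback of the hyperplane class.
\end{theorem}

The proof is in section \ref{S:blowup}. Describing a bundle by
filtrations along divisors, so that its sections become solutions of
an interpolation problem, is an idea from the theory of toric bundles
\cite{Kl}. It was used in \cite{GHPS} to study effective cones of
projectivized toric bundles, and toric flag bundles are studied in
\cite{GM}. Here the filtrations are chosen so that the interpolation
problem has an exact answer for all highest weights.

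\begin{corollary} \label{C:cone}
Let $X_0$ be a variety of dimension $d\ge2$ and let
$\ell_1,\dotsc,\ell_q\in\La^\vee$ with $q\ge1$. There are a
birational morphism $X'\to X_0$ and a $G$-bundle $P'$ on $X'$ with
\[
\BC(P')=\{\mu\in\La^+_\Q\mid\inner{\mu}{\ell_i}>0
\text{ for all $i$}\}.
\]
\end{corollary}
\begin{proof}
Let $X$ and $P$ be as in Theorem \ref{T:blowup} and let $A$ be ample
on $X$. Since $H$ is big, both $A^N(-H)$ and $A^{-1}(NH)$ have
sections for some $N\ge1$. Taking Cartan powers of sections, we see
that $\mu\in\BC(P)$ if and only if $V(m\mu)_P(-H)$ has a nonzero
section for some $m\ge1$. So $P$ has the required big cone. Choose a
finite morphism $X_0\to\PP^d$, resolve the induced rational map from
$X_0$ to $X$, and apply Lemma \ref{L:pullback}.
\end{proof}

\subsection{Comparison of associated bundles}
Call a statement about $G$-bundles \emph{universal} if it holds for
every $G$-bundle $P$ on every polarized variety.

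\begin{theorem} \label{T:compare} (Comparison)
Let $V$ and $W$ be $G$-modules.
\begin{enumerate}
\item The statement ``if $V_P$ is big then $W_P$ is big'' is
universal if and only if $M(V)\subset M(W)$.
\item The statement ``if $V_P$ is pseudoeffective then $W_P$ is
pseudoeffective'' is universal if and only if either
$0\in\Delta(W)$, or $0\notin\Delta(V)$ and $M(V)\subset M(W)$.
\item The inequality $\tau(V_P)\le\tau(W_P)$ is universal if and only
if $\Delta(V)\subset\Delta(W)$.
\end{enumerate}
If one of these statements is not universal, then it has a
counterexample on every polarized surface.
\end{theorem}

Implications with several hypotheses and several alternative
conclusions are classified as well.

\begin{theorem} \label{T:several}
Let $V_1,\dotsc,V_p$ and $W_1,\dotsc,W_q$ be $G$-modules with
$p,q\ge1$. The statement ``if every $(V_i)_P$ is big then some
$(W_j)_P$ is big'' is universal if and only if, for every choice of
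points $\mu_i\in\Delta(V_i)$, the convex hull of
$\mu_1,\dotsc,\mu_p$ meets $M(W_1)\cup\dotsb\cup M(W_q)$.
\end{theorem}

Both theorems are proved in section \ref{S:compare}.

\subsection{Schur functors}
Let $G=GL_n$ and let $P$ be the frame bundle of a vector bundle $E$
of rank $n$. We regard a partition with at most $n$ parts as a vector
$a\in\Z^n$ and write $|a|=\sum_ia_i$. Then $V(a)_P=S_aE$ and
$\LL_a=Q^a$. For dominant $a,b\in\Q^n$ write $b\le a$ if $|b|=|a|$
and $b_1+\dotsb+b_i\le a_1+\dotsb+a_i$ for all $i$. Stability means
slope stability.

\begin{theorem} \label{T:schur}
Let $a$ be a nonzero partition with at most $n$ parts. The
equivalence \eqref{E:conj} holds for every bundle of rank $n$ if the
base is a curve, or if $a$ has one of the forms
\begin{equation} \label{E:list}
(k^n),\qquad (k+1,k^{n-1}),\qquad (k^{n-1},k-1).
\end{equation}
For any other $a$, every polarized surface carries a semistable
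bundle $E$ of rank $n$ such that $S_aE$ is big and $Q^a$ is not
pseudoeffective. On $\PP^2$ one may take $E$ stable. For these $a$,
\eqref{E:conj} also fails on some birational model of every variety
of dimension at least two.
\end{theorem}

By Proposition \ref{P:sup} the correct form of \eqref{E:conj} is that
$S_aE$ is big if and only if $Q^c$ is big for some partition
$c\in M(V(a))$. For most partitions this cone is known from a theorem
of Wildberger \cite{Wi}, and we obtain the following.

\begin{corollary} \label{C:dominance}
Let $a$ and $b$ be nonzero partitions with at most $n$ parts, and
suppose that no two of the $n$ entries of $b$ differ by exactly $1$.
\begin{enumerate}
\item $S_bE$ is big if and only if $Q^c$ is big for some nonzero
partition $c$ with $c/|c|\le b/|b|$.
\item Bigness of $S_aE$ implies bigness of $S_bE$, for all bundles
$E$ of rank $n$, if and only if $a/|a|\le b/|b|$.
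\end{enumerate}
\end{corollary}

So bigness propagates upward in the dominance order, whereas
ampleness propagates downward \cite{LN1}.

\begin{example} \label{X:tangent}
Let $E=T_{\PP^2}(-1)$. The tautological bundle on $\PP(E)$ is pulled
back from the dual plane, so neither $E$ nor $Q^{(2,0)}$ is big. But
$S^2S^2E$ contains $(\det E)^2=\OO(2)$, so $S^2E$ is big. In general
Corollary \ref{C:dominance} shows that the bundles $S^kE$ with
$k\ge2$ are either all big or all not big, and that they are big as
soon as some $S_aE$ is.
\end{example}

\begin{example}
Let $n\ge2$. By Littlewood's formula \cite[I.5, Example 5]{Mac} the
constituents of $S(\wedge^2\C^n)$ are indexed by the partitions with
even columns. For even $n$ these include $(1^n)$, so $\wedge^2E$ is
big whenever $\det E$ is. For odd $n$ they satisfy $c_1=c_2$ and
$c_n=0$, so their cone misses the segment from $(1,0,\dotsc,0)$ to
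$(1^n)$. By Theorem \ref{T:several} there is then a bundle with $E$
and $\det E$ big and $\wedge^2E$ not big.
\end{example}

\section{Explicit description of vectors as polynomials}
\label{S:poly}
This section contains the two algebraic facts used in both
constructions.

\subsection{Polynomials on $U$}
We use the classical embedding of $V(\mu)$ into the functions on $U$.
Choose root vectors $e_\alpha$ for $\alpha\in R^+$. The map
\[
u:\C^r\to U,\qquad
u(\xi)=\exp\Bigl(\sum_{\alpha\in R^+}\xi_\alpha e_\alpha\Bigr)
\]
is an isomorphism of affine varieties. Define $\xi*c$ by
$u(\xi*c)=u(\xi)u(c)$. This is a polynomial in $(\xi,c)$, and
$\xi\mapsto\xi*c$ is an automorphism of $\C^r$ which sends $0$ to $c$
and has inverse $\xi\mapsto\xi*(-c)$.

Let $\phi:V(\mu)\to\C$ send $v_\mu$ to $1$ and the other weight
spaces to $0$. For $v\in V(\mu)$ define the polynomial
$f_v(\xi)=\phi(u(\xi)v)$. It is linear in $v$ and satisfies
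\begin{equation} \label{E:translate}
f_{u(c)v}(\xi)=f_v(\xi*c).
\end{equation}

\begin{lemma} \label{L:poly}
Let $\eta,\ell\in\La^\vee$ and $K\in\Z_{>0}$ satisfy
\begin{equation} \label{E:etaK}
\inner{\alpha}{\eta}\ge1\quad\text{and}\quad
\inner{\alpha}{\eta-\ell}\le K\qquad\text{for all $\alpha\in R^+$.}
\end{equation}
\begin{enumerate}
\item If $v\ne0$ then $f_v\ne0$.
\item If $v$ has weight $\chi$, then the degree $p$ of any monomial
of $f_v$ satisfies
\[
\frac{\inner{\mu-\chi}{\eta-\ell}}{K}\le p\le\inner{\mu-\chi}{\eta}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $v\ne0$ the span of $Uv$ contains a nonzero $U$-fixed vector. So
it contains $v_\mu$, and $\phi$ does not vanish on it. This proves
(1). The coefficient of a monomial of degree $p$ in $f_v$ is a linear
combination of numbers $\phi(e_{\alpha_1}\dotsm e_{\alpha_p}v)$. Such
a number is zero unless $\alpha_1+\dotsb+\alpha_p=\mu-\chi$. Pairing
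this equation with $\eta-\ell$ and with $\eta$ gives (2).
\end{proof}

\subsection{Multiplicities on a grid}
Write $\mult_cF$ for the order of vanishing of a polynomial $F$ at a
point $c$. The next lemma is a consequence of the Schwartz--Zippel
lemma with multiplicities of \cite{DKSS}. We include a direct proof.

\begin{lemma} \label{L:grid}
Let $F$ be a nonzero polynomial of total degree at most $D$ in
$m\ge0$ variables. Then $\mult_cF\le D/K$ for some
$c\in\{1,\dotsc,K\}^m$.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Write
$F=F_1\prod_{i=1}^K(z_1-i)^{n_i}$, where $z_1$ is the first variable
and $F_1$ is divisible by none of the $z_1-i$. Choose $i$ with $n_i$
minimal. The restriction of $F_1$ to $z_1=i$ is nonzero of degree at
most $D-Kn_i$. By induction its multiplicity is at most $D/K-n_i$ at
some point $c$ of the grid with $c_1=i$. Restriction cannot lower the
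multiplicity, so $\mult_cF=n_i+\mult_cF_1\le D/K$.
\end{proof}

\section{Proof of $\tau=\ell$}
\label{S:plane}
Fix $\ell\in\La^\vee$. Choose $\eta$ and then $K$ satisfying
\eqref{E:etaK}.

\subsection{A curve through a grid}
Consider the linear automorphism of $\C\times\C^r$ given by
\[
\Theta(t,\xi)=(t+K\xi_1+K^2\xi_2+\dotsb+K^r\xi_r,\ \xi).
\]
By uniqueness of expansions in base $K$, the points of the set
$\Sigma=\Theta(\{1,\dotsc,K\}^{1+r})$ have distinct first
coordinates. Lagrange interpolation therefore gives a polynomial map
$\gamma:\C\to\C^r$ whose graph contains $\Sigma$. Applying Lemma
\ref{L:grid} to $F\circ\Theta$ we obtain

\begin{lemma} \label{L:graph}
A nonzero polynomial $F(w,\xi)$ of total degree at most $D$ has
multiplicity at most $D/K$ at some point of the graph of $\gamma$.
\end{lemma}

\subsection{The bundle $P_\ell$}
Let $x,y$ be affine coordinates on $\PP^2$ and put $w=x/y$. The two
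standard charts
\[
X_1=\Spec\C[x,y],\qquad X_2=\Spec\C[w,y^{-1}]
\]
cover the complement of a point $o$. Their intersection is
$\Spec\C[w,y^{\pm1}]$, and the line at infinity has equation $y^{-1}$
on $X_2$. Define a $G$-bundle on $\PP^2\setminus\{o\}$ by the
transition function
\begin{equation} \label{E:transition}
g=y^{\eta-\ell}\,u(\gamma(w))\,y^{-\eta}\ \in\ G(\C[w,y^{\pm1}]).
\end{equation}
Our convention is that a section of an associated bundle is a pair of
regular maps $s_i:X_i\to V$ with $s_2=gs_1$.

This bundle extends to a $G$-bundle $P_\ell$ on $\PP^2$, as does any
bundle with reductive structure group on a punctured smooth surface
\cite{CS}. We recall the reason. Choose a faithful module $V_0$. The
associated vector bundle has a reflexive extension, and a reflexive
sheaf on a smooth surface is locally free. The reduction of its
structure group to $G$ is a section, defined away from $o$, of a
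bundle with affine fiber $GL(V_0)/G$. It extends over $o$ because
regular functions do.

Sections of vector bundles also extend over $o$. Writing
$s=y^{-\eta}s_1$, we conclude that $H^0(\PP^2,V_{P_\ell}(-k))$ is the
space of all $s\in V\otimes\C[w,y^{\pm1}]$ such that
\begin{align}
y^\eta s&\in V\otimes\C[x,y], \label{E:first}\\
y^k\,y^{\eta-\ell}\,u(\gamma(w))\,s&\in V\otimes\C[w,y^{-1}].
\label{E:second}
\end{align}

\subsection{Sections of the associated bundles}
Let $V=V(\mu)$. Suppose first that $k\le\inner{\mu}{\ell}$, and take
$s=y^{-\inner{\mu}{\eta}}v_\mu$. The left hand sides of
\eqref{E:first} and \eqref{E:second} are $v_\mu$ and
$y^{k-\inner{\mu}{\ell}}v_\mu$. So $s$ is a nonzero section.

Now suppose that $k>\inner{\mu}{\ell}$ and that $s\ne0$ satisfies
\eqref{E:first} and \eqref{E:second}. Write $s=\sum_jy^{-j}v_j(w)$
with $v_j\in V\otimes\C[w]$. Fix $j$ with $v_j\ne0$ and put
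\[
v=v_j,\qquad D=\inner{\mu}{\eta}-j,\qquad F(w,\xi)=f_{v(w)}(\xi).
\]
By Lemma \ref{L:poly}(1) the polynomial $F$ is nonzero. We shall
bound its degree using \eqref{E:first} and its multiplicities using
\eqref{E:second}.

The ring $\C[x,y]$ is spanned by the monomials $w^my^{m'}$ with
$0\le m\le m'$. Hence \eqref{E:first} implies that each nonzero
weight component $v_\chi(w)$ of $v(w)$ satisfies
\[
\deg_wv_\chi\le\inner{\chi}{\eta}-j=D-\inner{\mu-\chi}{\eta}.
\]
By the upper bound in Lemma \ref{L:poly}(2) it follows that
\begin{equation} \label{E:degF}
\deg F\le D.
\end{equation}

Let $v'(w)=u(\gamma(w))v(w)$. This is the coefficient of $y^{-j}$ in
$u(\gamma(w))s$. By \eqref{E:second}, every weight $\chi$ of $v'$
satisfies $k+\inner{\chi}{\eta-\ell}-j\le0$. Equivalently,
\[
\inner{\mu-\chi}{\eta-\ell}\ge D+k-\inner{\mu}{\ell}>D.
\]
By the lower bound in Lemma \ref{L:poly}(2), every monomial of
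$F'(w,\xi)=f_{v'(w)}(\xi)$ has degree greater than $D/K$ in $\xi$.
Thus $F'$ has multiplicity greater than $D/K$ at every point of the
line $\xi=0$. By \eqref{E:translate},
\[
F'(w,\xi)=F(w,\xi*\gamma(w)).
\]
The map $(w,\xi)\mapsto(w,\xi*\gamma(w))$ is an automorphism of
$\C\times\C^r$ which takes the line $\xi=0$ onto the graph of
$\gamma$. Therefore $F$ has multiplicity greater than $D/K$ at every
point of that graph. Together with \eqref{E:degF} this contradicts
Lemma \ref{L:graph}, and Theorem \ref{T:plane} is proved.

\begin{example}
Let $G=GL_2$, $\ell=(-1,1)$ and $\eta=(1,0)$, so that we may take
$K=3$. In the standard representation
\[
g=\begin{pmatrix} y& y^2\gamma(w)\\ 0& y^{-1}\end{pmatrix}.
\]
Here the graph of $\gamma$ is a plane curve, and the conclusion of
Lemma \ref{L:graph} already holds for $\gamma(w)=w^3$. We obtain a
bundle $E$ with trivial determinant such that $(S^mE)(k)$ has a
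nonzero section exactly when $k\ge m$.
\end{example}

\section{Proof of $\tau=\min\ell_i$}
\label{S:blowup}
In dimension greater than two a bundle need not extend over a subset
of codimension two. We avoid this difficulty by working along
disjoint divisors, one for each cocharacter and each point of the
grid. A group of translations then removes the variable $w$ from the
preceding argument.

Let $\eta$ be the sum of $\ell_1$ and a large positive multiple of
the sum of the positive coroots. Then
\begin{equation} \label{E:etabig}
\inner{\mu}{\eta}\ge\inner{\mu}{\ell_1}\qquad
\text{for all $\mu\in\La^+$,}
\end{equation}
and we may choose $K$ so that \eqref{E:etaK} holds for each of
$\ell=\ell_1,\dotsc,\ell_q$.

\subsection{The variety and the bundle}
Let $x_1,\dotsc,x_{d-1},y$ be affine coordinates on $\PP^d$. Let
$H_\infty$ be the hyperplane at infinity and $H$ the closure of
$\{y=0\}$. Since $d\ge2$ we can choose distinct points
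\[
p_{i,c}\in H_\infty\setminus H\qquad
\text{for $1\le i\le q$ and $c\in\{1,\dotsc,K\}^r$.}
\]
Let $X$ be the blowup of these points, $Z_{i,c}$ the exceptional
divisors, and $H'$ the strict transform of $H_\infty$. We identify
$H$ with its preimage in $X$. The divisors $H$ and $Z_{i,c}$ are
pairwise disjoint, and
\begin{equation} \label{E:div}
\mathrm{div}(y)=H-H'-\sum_{i,c}Z_{i,c}.
\end{equation}

Cover $X$ by open sets $X_\beta$, each of which meets at most one of
the divisors $H$ and $Z_{i,c}$, and on which that divisor has an
equation $t_\beta$. Define rational maps $g_\beta$ from $X$ to $G$ by
\[
g_\beta=\begin{cases}
t_\beta^{\eta}&\text{if $X_\beta$ meets $H$,}\\
t_\beta^{\ell_i-\eta}\,u(c)&\text{if $X_\beta$ meets $Z_{i,c}$,}\\
1&\text{otherwise.}
\end{cases}
\]
The map $g_\beta g_{\beta'}^{-1}$ is regular on
$X_\beta\cap X_{\beta'}$. Indeed, if the two sets meet the same
divisor it is the value of a cocharacter at a unit, and otherwise
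both factors are regular on the intersection. These transition
functions define a $G$-bundle $P$ on $X$. A section of $V_P$ is a
rational map $s$ from $X$ to $V$ such that $g_\beta s$ is regular on
$X_\beta$ for all $\beta$.

By \eqref{E:div}, $y$ is a uniformizer along $H$ and $y^{-1}$ is a
uniformizer along each $Z_{i,c}$. Regularity may be tested along
prime divisors. Hence $H^0(X,V_P(-kH))$ is the space of all
$s\in V\otimes\C[x_1,\dotsc,x_{d-1},y^{\pm1}]$ such that
\begin{alignat}{2}
&y^{-k}\,y^\eta s&\quad&\text{is regular along $H$,}\label{E:H}\\
&y^{\eta-\ell_i}\,u(c)\,s&&\text{is regular along $Z_{i,c}$, for all
$i$ and $c$,}\label{E:Z}\\
&s&&\text{is regular along $H'$.}\label{E:Hp}
\end{alignat}

\subsection{Sections of the associated bundles}
Let $V=V(\mu)$. Suppose that $k\le\inner{\mu}{\ell_i}$ for all $i$,
and take $s=y^{k-\inner{\mu}{\eta}}v_\mu$. The expressions in
\eqref{E:H} and \eqref{E:Z} are $v_\mu$ and
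$y^{k-\inner{\mu}{\ell_i}}v_\mu$, which are regular along the
divisors in question. Condition \eqref{E:Hp} holds by
\eqref{E:etabig}. So $s$ is a nonzero section.

Conversely suppose that there is a nonzero section and that
$k>\inner{\mu}{\ell_i}$ for some $i$. The translations in
$x_1,\dotsc,x_{d-1}$ fix $H_\infty$ pointwise, so they lift to $X$.
They fix the function $y$ and preserve each of $H$, $H'$ and the
exceptional divisors. The space of solutions of
\eqref{E:H}--\eqref{E:Hp} is therefore stable under these
translations, and so under the partial derivatives in
$x_1,\dotsc,x_{d-1}$. By differentiating we find a nonzero solution
which depends only on $y$, say $s=\sum_jy^{-j}v_j$ with $v_j\in V$.
Fix $j$ with $v_j\ne0$ and put
\[
v=v_j,\qquad D=\inner{\mu}{\eta}-j-k.
\]

A Laurent polynomial in $y$ is regular along $H$ only if it has no
negative powers. So \eqref{E:H} gives $\inner{\chi}{\eta}-j-k\ge0$,
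that is, $\inner{\mu-\chi}{\eta}\le D$, for every weight $\chi$ of
$v$. By Lemma \ref{L:poly} the polynomial $f_v$ is nonzero of degree
at most $D$.

A Laurent polynomial in $y$ is regular along $Z_{i,c}$ only if it has
no positive powers. So \eqref{E:Z} gives
$\inner{\chi}{\eta-\ell_i}\le j$ for every weight $\chi$ of $u(c)v$,
that is,
\[
\inner{\mu-\chi}{\eta-\ell_i}\ge D+k-\inner{\mu}{\ell_i}>D.
\]
By \eqref{E:translate} and Lemma \ref{L:poly}(2) we obtain
\[
\mult_cf_v=\mult_0f_{u(c)v}>D/K\qquad
\text{for all $c\in\{1,\dotsc,K\}^r$.}
\]
This contradicts Lemma \ref{L:grid} and completes the proof of
Theorem \ref{T:blowup}.

\section{Proof of the comparison theorems}
\label{S:compare}
All the convex sets to be separated below are rational polytopes or
finitely generated rational cones. A separating linear form can
therefore be chosen rational, and after scaling it lies in
$\La^\vee$.

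\subsection{Two representations}
\begin{proof}[Proof of Theorem \ref{T:compare}]
The conditions in (1) and (3) are sufficient by Proposition
\ref{P:sup}. Consider (2). If $0\in\Delta(W)$ then
$\tau(W_P)\ge\tau_P(0)=0$ for every $P$. Suppose instead that
$0\notin\Delta(V)$ and $M(V)\subset M(W)$. The polytope $\Delta(V)$
is bounded away from $0$ and $\Delta(W)$ is bounded. Hence there is a
constant $C$ such that every $\mu\in\Delta(V)$ has a multiple
$t\mu\in\Delta(W)$ with $0<t\le C$. Let $V_P$ be pseudoeffective and
let $\epsilon>0$. By \eqref{E:sup} there is $\mu\in\Delta(V)$ with
$\tau_P(\mu)>-\epsilon$, and then
$\tau(W_P)\ge\tau_P(t\mu)>-C\epsilon$. Thus $W_P$ is pseudoeffective.

For the converses fix a polarized surface. In each case we specify a
cocharacter $\ell$ and take the bundle $P$ of Corollary
\ref{C:surface}.

If the condition in (1) fails, there is
$\mu\in\Delta(V)\setminus M(W)$. Choose $\ell$ positive at $\mu$ and
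nonpositive on $M(W)$. Then \eqref{E:support} gives
$\tau(V_P)>0\ge\tau(W_P)$.

If the condition in (2) fails, then $0\notin\Delta(W)$ and there is
$\mu\in\Delta(V)$ such that $\mu=0$ or $\mu\notin M(W)$. In both
cases the cone $\Q_{\ge0}\,\mu$ is disjoint from $\Delta(W)$. Choose
$\ell$ nonnegative at $\mu$ and negative on $\Delta(W)$. Then
$\tau(V_P)\ge0>\tau(W_P)$.

If the condition in (3) fails, take
$\mu\in\Delta(V)\setminus\Delta(W)$ and choose $\ell$ whose value at
$\mu$ exceeds its maximum on $\Delta(W)$. Then
$\tau(V_P)>\tau(W_P)$.
\end{proof}

\subsection{Several representations}
\begin{proof}[Proof of Theorem \ref{T:several}]
Suppose the condition holds and every $(V_i)_P$ is big. By
Proposition \ref{P:sup} there are $\mu_i\in\Delta(V_i)\cap\BC(P)$.
Their convex hull lies in $\BC(P)$ and meets some $M(W_j)$. Hence
$(W_j)_P$ is big.

Suppose on the other hand that the convex hull of certain points
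$\mu_i\in\Delta(V_i)$ misses every $M(W_j)$. For each $j$ choose
$\ell_j$ positive on this convex hull and nonpositive on $M(W_j)$.
The big cone of the bundle given by Corollary \ref{C:cone} contains
every $\mu_i$ and meets no $M(W_j)$. By Proposition \ref{P:sup} this
bundle is a counterexample.
\end{proof}

\subsection{The case of $GL_n$}
Note that $a\in\Delta(V(a))$, and that every $b\in\Delta(V(a))$
satisfies $b\le a$.

\begin{lemma} \label{L:point}
The closed orbit in $\PP(V(a))$ is the whole space if and only if $a$
is in the list \eqref{E:list}. For every other $a$ the polytope
$\Delta(V(a))$ contains a point $b\ne a$.
\end{lemma}
\begin{proof}
For $a$ in \eqref{E:list}, the module $V(a)$ is a twist by a
character of the trivial module, of $\C^n$, or of its dual. So $GL_n$
is transitive on $\PP(V(a))$. Conversely suppose that the closed
orbit is the whole space. Its Picard number, which is the number of
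$i$ with $a_i>a_{i+1}$, is at most one. If it is zero then
$a=(k^n)$. If it is one, the orbit is a Grassmannian embedded by the
$(a_i-a_{i+1})$-th power of the Pl\"ucker bundle. As $\OO(1)$
generates the Picard group, $a_i-a_{i+1}=1$. For $2\le i\le n-2$ the
fourth Betti number of the Grassmannian is $2$, so $i=1$ or $i=n-1$.

If the closed orbit is a proper subvariety, the restriction map
$S^mV(a)\to V(ma)$ has a nonzero kernel for some $m\ge1$. The weight
$ma$ occurs only once in $S^mV(a)$. So a highest weight $\nu$ of the
kernel differs from $ma$, and we take $b=\nu/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:schur}]
For $a$ in \eqref{E:list} we have $Y_a=\PP(S_aE)$ and $Q^a=\OO(1)$ by
Lemma \ref{L:point}, so \eqref{E:conj} holds.

On a curve we use the known description of thresholds by
Harder--Narasimhan slopes; compare \cite[IV.3]{Na} \cite{Fu}. Let
$\sigma_1\ge\dotsb\ge\sigma_n$ be the slopes of $E$, each repeated
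according to the rank of its graded piece. Tensor products of
semistable bundles are semistable, so the maximal slope of $S_bE$ is
$\sum_ib_i\sigma_i$. A bundle of negative maximal slope has no
sections. By Riemann--Roch a bundle whose maximal slope is at least
the genus has a nonzero section. Therefore
$\tau_P(b)=\sum_ib_i\sigma_i/\deg A$. This function increases in the
dominance order, and \eqref{E:sup} gives
$\tau(S_aE)=\tau_P(a)=\tau(Q^a)$.

Now suppose that $a$ is not in \eqref{E:list}, and take
$b\in\Delta(V(a))$ with $b\ne a$. Let
$\delta=(n-1,n-3,\dotsc,1-n)$. Since $a-b$ is a nonzero nonnegative
combination of simple roots, there is a rational number $t$ with
$\inner{b}{\delta}<t|a|<\inner{a}{\delta}$. Let $\ell\in\Z^n$ be a
positive multiple of $(t^n)-\delta$. As $|b|=|a|$, we have
\begin{equation} \label{E:signs}
\inner{a}{\ell}<0<\inner{b}{\ell}.
\end{equation}
By \eqref{E:support}, the bundle $E$ given by Corollary
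\ref{C:surface} satisfies $\tau(Q^a)<0<\tau(S_aE)$.

It remains to check stability. Let $E_0$ be the vector bundle on
$\PP^2$ with frame bundle $P_\ell$, and let
$\omega_i=(1^i,0^{n-i})$. Taking $\mu=\omega_n$ in \eqref{E:plane}
gives $c_1(E_0)=\inner{\omega_n}{\ell}$. A subsheaf $F\subset E_0$ of
rank $i$, where $0<i<n$, gives a nonzero section of
$(\wedge^iE_0)(-c_1(F))$. By \eqref{E:plane},
\[
\frac{c_1(F)}{i}\le\frac{\inner{\omega_i}{\ell}}{i}
<\frac{\inner{\omega_n}{\ell}}{n}=\frac{c_1(E_0)}{n},
\]
where the strict inequality holds because the entries of $\ell$ are
strictly increasing. Thus $E_0$ is stable. The bundle $E$ is the
pullback of $E_0$ by a finite morphism $f$ with $f^*\OO(1)=A^N$, so
it is semistable \cite[Lemma 3.2.2]{HL}.

The last assertion of the theorem follows from \eqref{E:signs},
Corollary \ref{C:cone} with $q=1$, and Proposition \ref{P:sup}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:dominance}]
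We claim that
\begin{equation} \label{E:wild}
\Delta(V(b))=\{c\in\La^+_\Q\mid c\le b\}.
\end{equation}
This is the result of \cite{Wi} mentioned above (see also
\cite[\S7]{Sj}), and we recall the argument. Give $V(b)$ a
$U(n)$-invariant Hermitian product. The moment map sends a unit
vector $v$ to the linear form $z\mapsto(zv,v)$ on Hermitian matrices.
By Mumford's theorem \cite{Mu} \cite{Br}, $\Delta(V(b))$ is the set
of rational dominant weights in its image.

Choose unit weight vectors $v_\chi$ indexed by the distinct
permutations $\chi$ of $b$. Suppose that two such weights satisfy
$\chi-\chi'=\varepsilon_i-\varepsilon_j$. They have the same length,
which forces $\chi_i-\chi_j=1$, contrary to hypothesis. Hence no two
of them differ by a root, and the moment map sends a unit vector
$\sum t_\chi v_\chi$ to $\sum|t_\chi|^2\chi$. So its image contains
the convex hull of the permutations of $b$. The dominant points of
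this convex hull are the $c\le b$, which proves \eqref{E:wild}.

Assertion (1) follows from \eqref{E:wild} and Proposition
\ref{P:sup}. Since $a\in\Delta(V(a))$ and every point of
$\Delta(V(a))$ is at most $a$, \eqref{E:wild} also shows that
$M(V(a))\subset M(V(b))$ if and only if $a/|a|\le b/|b|$. Assertion
(2) now follows from Theorem \ref{T:compare}(1).
\end{proof}

\section{Geometric question}
On any given surface, Theorem \ref{T:compare} says that the only
implications between two associated bundles are the universal ones.
In higher dimension we have proved the analogous statement for
bigness only after a birational modification of the base. Some
restriction is to be expected, since \eqref{E:conj} holds for direct
sums of line bundles on $\PP^d$, and bundles of rank two on $\PP^d$
are conjectured to split for large $d$. Given $G$ and a cocharacter
$\ell$ which is not dominant, what is the largest $d$ such that some
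$G$-bundle on $\PP^d$ itself has threshold function equal to a
positive multiple of $\ell$?

\begin{thebibliography}{GHPS}

\bibitem[Br]{Br} M. Brion, Sur l'image de l'application moment,
Lecture Notes in Math. 1296, Springer, 1987, 177--192.

\bibitem[CS]{CS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, Fibr\'es
quadratiques et composantes connexes r\'eelles, Math. Ann. 244
(1979), 105--134.

\bibitem[DKSS]{DKSS} Z. Dvir, S. Kopparty, S. Saraf and M. Sudan,
Extensions to the method of multiplicities, with applications to
Kakeya sets and mergers, SIAM J. Comput. 42 (2013), 2305--2328.

\bibitem[Fu]{Fu} M. Fulger, The cones of effective cycles on
projective bundles over curves, Math. Z. 269 (2011), 449--459.

\bibitem[FR]{FR} M. Fulger and N. Ray, Positivity and base loci for
vector bundles revisited, arXiv:2303.13201.

\bibitem[GM]{GM} C. George and C. Manon, Cox rings of projectivized
toric vector bundles and toric flag bundles, arXiv:2205.10147.

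\bibitem[GHPS]{GHPS} J. Gonz\'alez, M. Hering, S. Payne and
H. S\"u\ss, Cox rings and pseudoeffective cones of projectivized
toric vector bundles, Algebra Number Theory 6 (2012), 995--1017.

\bibitem[GG]{GG} M. Green and P. Griffiths, Positivity of vector
bundles and Hodge theory, arXiv:1803.07405.

\bibitem[Gr]{Gr} F. Grosshans, Algebraic homogeneous spaces and
invariant theory, Lecture Notes in Math. 1673, Springer, 1997.

\bibitem[Ha]{Ha} R. Hartshorne, Ample vector bundles, Publ. Math.
IH\'ES 29 (1966), 63--94.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, The geometry of moduli
spaces of sheaves, second edition, Cambridge University Press, 2010.

\bibitem[Kl]{Kl} A. Klyachko, Equivariant bundles on toral varieties,
Math. USSR Izv. 35 (1990), 337--375.

\bibitem[La]{La} A. Langer, Stability of vector bundles and reduction
mod $p$, arXiv:2610.14276.

\bibitem[LNg]{LNg} F. Laytimi and D. S. Nagaraj, Towards bigness
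equivalence, arXiv:2604.27688.

\bibitem[LN1]{LN1} F. Laytimi and W. Nahm, Ampleness equivalence and
dominance for vector bundles, Geom. Dedicata 200 (2019), 77--84.

\bibitem[LN2]{LN2} F. Laytimi and W. Nahm, Positivity of vector
bundles and dominance, arXiv:2603.02037.

\bibitem[Laz]{Laz} R. Lazarsfeld, Positivity in algebraic geometry I,
II, Springer, 2004.

\bibitem[Mac]{Mac} I. G. Macdonald, Symmetric functions and Hall
polynomials, second edition, Oxford University Press, 1995.

\bibitem[Mu]{Mu} D. Mumford, Appendix to L. Ness, A stratification of
the null cone via the moment map, Amer. J. Math. 106 (1984),
1281--1329.

\bibitem[Na]{Na} N. Nakayama, Zariski-decomposition and abundance,
MSJ Memoirs 14, 2004.

\bibitem[Sj]{Sj} R. Sjamaar, Convexity properties of the moment
mapping re-examined, Adv. Math. 138 (1998), 46--91.

\bibitem[Wi]{Wi} N. J. Wildberger, The moment map of a Lie group
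representation, Trans. Amer. Math. Soc. 330 (1992), 257--268.

\end{thebibliography}

\end{document}
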